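\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qstn}[thm]{Question}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Limit Complexities and Minimal Descriptions Beyond the Halting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K$ for prefix-free complexity. Downey, Liu, Ng and Turetsky proved that $K^{\emptyset'}(\sigma)=^+\limsup_n[K(\sigma,n)-K(n)]$. We prove that
\[
K^{A'\oplus B}(\sigma)=^+\limsup_{n\to B}\,[K(\sigma,A\uh n)-K(A\uh n)]
\]
for every $A$ that is Martin-L\"of random for a computable measure and for every $B$, where $n$ tends to $B$ 2-adically. Thus a single limsup of unrelativized complexities gives $K^B$ for any $B\ge_T\emptyset'$. The characterization of 2-randomness by maximal complexity extends to the same oracles. The hypothesis on $A$ cannot be dropped, or weakened to computable randomness. We also show that the number of bits an oracle saves on almost all strings is, up to a constant, the randomness deficiency of $\Omega$ relative to it. This answers a question of the same authors.
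\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit complexities and $n$-randomness}
We write $K$ for prefix-free Kolmogorov complexity, $K^Y$ for its relativization to $Y$, and $\tau^*$ for the first description of $\tau$ of length $K(\tau)$ to appear. The relations $\le^+$ and $=^+$ hold up to an additive constant. We ask how much of $K^Y$ can be read off from $K$ itself. Two theorems deal with $Y=\emptyset'$.

\begin{thm}[Bienvenu, Muchnik, Shen and Vereshchagin \cite{BMSV}]\label{thm:bmsv}
\[K^{\emptyset'}(\sigma)=^+\limsup_n K(\sigma\mid n).\]
\end{thm}

\begin{thm}[Downey, Liu, Ng and Turetsky \cite{DLNT}]\label{thm:dlnt}
\[K^{\emptyset'}(\sigma)=^+\limsup_n K(\sigma\mid n^*).\]
\end{thm}

The star matters because of Symmetry of Information,
\[
K(\sigma\mid\tau^*)=^+K(\sigma,\tau)-K(\tau),
\]
which removes the condition from Theorem \ref{thm:dlnt}. By nesting the resulting formula $k$ times, \cite{DLNT} obtains $K^{\emptyset^{(k)}}$, and hence a definition of $(k+1)$-randomness.

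It is also noted in \cite{DLNT} that Theorem \ref{thm:bmsv} extends to every set $A$, in the form $K^{A'}(\sigma)=^+\limsup_nK(\sigma\mid A\uh n)$. The corresponding extension of Theorem \ref{thm:dlnt} would be
\begin{equation}\label{eq:star}
K^{A'}(\sigma)=^+\limsup_nK(\sigma\mid(A\uh n)^*).
\end{equation}
This is not a relativization of Theorem \ref{thm:dlnt}, since the minimal descriptions in it use no oracle. We prove it for all random $A$. We also reach oracles other than jumps of such sets, by changing the way $n$ tends to infinity.

\begin{ntn}
For a string $\eta$ of length $k$, let $P_\eta$ be the arithmetic progression of all $n\ge2^k$ with $n\equiv\sum_{i<k}\eta(i)2^i\pmod{2^k}$. Note that $\eta\preceq\eta'$ implies $P_{\eta'}\subseteq P_\eta$. For $B\in2^\omega$ put
\[
\limsup_{n\to B}a_n=\inf_k\sup_{n\in P_{B\uh k}}a_n,
\]
and define $\liminf_{n\to B}$ dually. A statement holds for $n$ \emph{near} $B$ if it holds throughout some $P_{B\uh k}$.
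\end{ntn}

Our main result, proved in \S\ref{sec:main}, is the following.

\begin{thm}\label{thm:main}
Let $\mu$ be a computable probability measure on $2^\omega$. For every $\mu$-Martin-L\"of random $A$, every $B\in2^\omega$ and all strings $\sigma,\rho$,
\begin{align*}
K^{A'}(\sigma\mid\rho)&=^+\limsup_{n\to\infty}K(\sigma\mid\rho,(A\uh n)^*),\\
K^{A'\oplus B}(\sigma\mid\rho)&=^+\limsup_{n\to B}K(\sigma\mid\rho,(A\uh n)^*).
\end{align*}
The constants depend on $\mu$, but not on $A$, $B$, $\sigma$ or $\rho$.
\end{thm}

A computable set is random for a point mass. So with $A=\emptyset$ the first line contains Theorem \ref{thm:dlnt}, and the second gives the following.

\begin{cor}\label{cor:all}
For every $B$, with a constant independent of $B$,
\[
K^{\emptyset'\oplus B}(\sigma)=^+\limsup_{n\to B}\,[K(\sigma,n)-K(n)].
\]
\end{cor}

The same expression $K(\sigma,n)-K(n)$, under one limsup, therefore yields $K^B$ for every $B\ge_T\emptyset'$. The oracle serves only to choose the progressions. In the conditional form this range of oracles is the largest possible. Indeed $K(\emptyset'\uh k\mid k,n^*)=O(1)$ for all large $n$, and $K^Y(\emptyset'\uh k\mid k)=O(1)$ implies $Y\ge_T\emptyset'$ by the relativized Loveland--Meyer theorem \cite{Lov}.

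There is a matching result for randomness. Let
\[
d^Y(X)=\sup_j\,[\,j-K^Y(X\uh j)\,]
\]
be the randomness deficiency of $X$ relative to $Y$. It is finite iff $X$ is $Y$-random. Miller \cite{Mil} proved that $X$ is 2-random iff $K(X\uh n)\ge^+n+K(n)$ infinitely often. Bauwens \cite{Bau} sharpened this to $d^{\emptyset'}(X)=^+\liminf_n[n+K(n)-K(X\uh n)]$. In \S\ref{sec:rand} we prove the following.

\begin{thm}\label{thm:rand}
For all $X$ and $B$, with a constant independent of both,
\[
d^{\emptyset'\oplus B}(X)=^+\liminf_{n\to B}\,[\,n+K(n)-K(X\uh n)\,].
\]
\end{thm}

In particular, for $k\ge1$, a set $X$ is $(k+1)$-random iff there is a $c$ such that every progression $P_\eta$ with $\eta\prec\emptyset^{(k)}$ contains an $n$ with $K(X\uh n)\ge n+K(n)-c$. The idea of letting the lengths $n$ carry an oracle comes from Miller and Yu \cite{MY}. They characterized the randomness of $X\oplus Z$ by the values of $K(X\uh n)$ at lengths that code initial segments of $Z$.

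\subsection{Minimal descriptions along other sets}
One would like \eqref{eq:star} to hold for every $A$, but this is false. Put
\[
L_A(\sigma\mid\rho)=\limsup_{n\to\infty}K(\sigma\mid\rho,(A\uh n)^*).
\]
We will see that, up to a constant, $L_A$ depends only on the Turing degree of $A$, and that
\begin{equation}\label{eq:bounds}
K^{(A\oplus\emptyset')'}\le^+L_A\le^+K^{A'}.
\end{equation}
In \S\ref{sec:other} we prove that the lower bound is attained by familiar sets, and that many values between the bounds occur as well.

\begin{thm}\label{thm:ce}
If $A$ is c.e.\ and not superlow, then $L_A=^+K^{\emptyset''}$.
\end{thm}

\begin{thm}\label{thm:range}
Suppose that $\emptyset'\le_TZ\le_TS$ and $S$ is c.e.\ in $Z$. Then there is a 1-generic $A$ with $A'\equiv_TZ$ and $L_A=^+K^S$.
\end{thm}

Recall that $K^{Z'}\ne^+K^Z$, since $Z'$ computes a $Z$-random set. Theorem \ref{thm:ce} thus refutes \eqref{eq:star} for the low c.e.\ sets that are not superlow (see \cite{Nies} for their existence). Next, take $Z=\emptyset''$ and $S=\emptyset'''$ in Theorem \ref{thm:range}. Every degree $\mathbf a$ with $\mathbf a'\ge\mathbf 0''$ contains a computably random set, by Nies, Stephan and Terwijn \cite{NST}. So \eqref{eq:star} fails by a whole jump for some computably random set.

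\subsection{The compression power of an oracle}
In \cite{DLNT} a string $\rho$ is called \emph{$e$-compressing} if $K(\tau\mid\rho)<K(\tau)-e$ for almost all $\tau$, and the authors ask for a description of these strings. In \S\ref{sec:omega} we give one, up to a constant shift in $e$. Let $\Omega$ be Chaitin's halting probability.

\begin{thm}\label{thm:omega}
For every oracle $Y$, finite or infinite, with a constant independent of $Y$,
\[
\liminf_n\,[K(n)-K^Y(n)]=^+d^Y(\Omega).
\]
\end{thm}

Miller \cite{Mil} proved that one side is finite iff the other is. For $Y=\sigma^*$, Symmetry of Information shows that the left side is $K(\sigma)-\limsup_nK(\sigma\mid n^*)$, so this is the quantity evaluated by Theorem \ref{thm:dlnt}.

\subsection{Topping up}
We identify strings with numbers. Let $U$ be the universal prefix-free machine, $\lambda$ the uniform measure, and $m(\tau)=2^{-K(\tau)}$. Let $m_s$ be the approximation to $m$ given by the finitely many computations that halt by stage $s$, with $m_0=0$. We abbreviate ``lower semicomputable'' to \emph{lsc}, and write $x_+=\max(x,0)$ and $\|f\|=\sum_nf(n)$. Standard facts may be found in \cite{DH,Nies}. We use two of them repeatedly.
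\begin{itemize}
\item \emph{The Coding Theorem.} If $b\ge0$ is lsc relative to $Y$ and $\sum_\sigma b(\sigma,\rho)\le C$ for all $\rho$, then $K^Y(\sigma\mid\rho)\le^+-\log b(\sigma,\rho)$.
\item \emph{G\'acs's formula} \cite{Gacs}. If $u\colon2^\omega\to[0,\infty]$ is lsc relative to $Y$ and $\int u\,d\lambda\le C$, then $\log u(X)\le^+d^Y(X)$.
\end{itemize}
In both, the constant depends only on $C$ and on the algorithm that approximates the function, not on $Y$.

The proof of Theorem \ref{thm:dlnt} in \cite{DLNT} builds a semilow set of minimal descriptions by a priority argument. We use the following lemma instead.

\begin{lem}\label{lem:top}
Let $w,f\colon\omega\to[0,\infty)$ be the limits of computable nondecreasing sequences $(w_s)$, $(f_t)$ of finitely supported functions, with $w_0=0$. Given a rational $\epsilon>0$, put
\[
\widehat w(n)=\sup\{w_s(n):\|(w_s-f)_+\|<\epsilon\}.
\]
Then $\widehat w$ is lsc and $\|(\widehat w-f)_+\|\le\epsilon$. If $\|(w-f)_+\|<\epsilon$, then $\widehat w=w$. All of this is uniform in the data and in any oracle.
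\end{lem}

\begin{proof}
Since $w_s$ has finite support, $\|(w_s-f)_+\|=\inf_t\|(w_s-f_t)_+\|$. So the set of $s$ admitted in the supremum is c.e. It is an initial segment of $\omega$, so the bound follows by monotone convergence. If $\|(w-f)_+\|<\epsilon$, every $s$ is admitted.
\end{proof}

We will apply the lemma to all \emph{requests} $r$ of a given kind at once. We always give them computable positive rational tolerances $\epsilon_r$ with $\sum_r\epsilon_r\le1$. Raising functions on request is the method of \cite{BMSV}. Individual tolerances appear in Bauwens's proof of Conidis's theorem, reported in the revised version of \cite{BMSV}. In those arguments the raising is directed by $\emptyset'$. Here it is done without $\emptyset'$, so the result can be compared with $m$.

\section{What the conditions know}\label{sec:know}

The first lemma is the usual easy direction of a limsup formula.

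\begin{lem}\label{lem:easy}
There is a $c$ such that for all $A,B,\sigma,\rho$,
\begin{align*}
K(\sigma\mid\rho,A\uh n)&\le K^{A'}(\sigma\mid\rho)+c&&\text{for all large }n,\\
K(\sigma\mid\rho,A\uh n)&\le K^{A'\oplus B}(\sigma\mid\rho)+c&&\text{for $n$ near }B.
\end{align*}
The same holds with $(A\uh n)^*$ in place of $A\uh n$.
\end{lem}

\begin{proof}
From $A\uh n$ we compute the set $J_n$ of those $e$ for which $\Phi_e^{A\uh n}(e)$ halts within $n$ steps. We also compute the sequence $B_n$ of binary digits of $n$, least significant first. Pointwise, $J_n\to A'$ as $n\to\infty$, and $J_n\oplus B_n\to A'\oplus B$ as $n\to B$. Run the universal oracle machine with oracle $J_n$, respectively $J_n\oplus B_n$. Any fixed halting computation with the true oracle is eventually reproduced. Finally, $(A\uh n)^*$ computes $A\uh n$.
\end{proof}

\begin{lem}\label{lem:mono}
Suppose that $h(n)\to\infty$ and $K(Y\uh h(n)\mid(X\uh n)^*)=O(1)$. Then $L_X\le^+L_Y$. In particular, this holds if $Y\le_TX$.
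\end{lem}

\begin{proof}
For any strings $x,y$, Symmetry of Information gives
\[
K(x)+K(y^*\mid x^*)=^+K(x,y^*)\le^+K(y)+K(x\mid y^*)=^+K(x)+K(y\mid x^*).
\]
Hence $K(y^*\mid x^*)\le^+K(y\mid x^*)$, and so
\[
K(\sigma\mid\rho,x^*)\le^+K(y\mid x^*)+K(\sigma\mid\rho,y^*).
\]
Take $x=X\uh n$ and $y=Y\uh h(n)$, and let $n\to\infty$. If $Y\le_TX$, let $Y\uh h(n)$ be the initial segment that the reduction produces from $X\uh n$ in $n$ steps.
\end{proof}

\section{Maximal complexity along progressions}\label{sec:rand}

This section proves Theorem \ref{thm:rand}, and shows the method in its simplest form.

Fix $j$. For $n\ge j$ we can describe $X\uh n$ by giving $n$, then $X\uh j$, then the remaining bits. By Lemma \ref{lem:easy} with $A=\emptyset$, for $n$ near $B$ we get
\[
K(X\uh n)\le^+K(n)+K^{\emptyset'\oplus B}(X\uh j)+(n-j).
\]
As $j$ is arbitrary, the liminf is $\ge^+d^{\emptyset'\oplus B}(X)$.

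For the converse, a request is a pair $r=(q,\eta)$ with $q$ a positive rational. Let $w_r(n)=q\,m(n)$ for $n\in P_\eta$, and $w_r(n)=0$ otherwise. Let $f^X(n)=2^nm(X\uh n)$, so that $\int\|f^X\|\,d\lambda(X)\le1$. Apply Lemma \ref{lem:top}, with oracle $X$, to $w_r$, $f^X$ and $\epsilon_r$, obtaining $\widehat w_r^X$. Put $H^X(n)=\sup_r\widehat w_r^X(n)$. Then
\[
\|H^X\|\le\|f^X\|+\sum_r\|(\widehat w_r^X-f^X)_+\|\le\|f^X\|+1.
\]
So $n\mapsto\int H^X(n)\,d\lambda(X)$ is lsc, without any oracle, and has sum at most $2$. By the Coding Theorem there is a $C$ with
\begin{equation}\label{eq:H}
\int H^X(n)\,d\lambda(X)\le C\,m(n)\quad\text{for all }n.
\end{equation}

Let $\cU_r=\{X:\|(w_r-f^X)_+\|<\epsilon_r\}$. The terms with $n\ge N$ contribute at most $q\sum_{n\ge N}m(n)$ to this norm, and $\emptyset'$ computes both $m$ and its tails. Hence $\cU_r$ is uniformly $\Sigma^0_1(\emptyset')$. Define
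\[
u_k(X)=\sup\{q:X\in\cU_{(q,\eta)}\text{ for some }\eta\preceq B\uh k\},\qquad u=\sup_ku_k,
\]
where $\sup\emptyset=0$. Then $u$ is lsc relative to $\emptyset'\oplus B$, uniformly in $B$.

Fix $k$ and any $n\in P_{B\uh k}$. On $\cU_r$ we have $\widehat w_r^X=w_r$, so $u_k(X)m(n)\le H^X(n)$ for all $X$. By \eqref{eq:H}, $\int u_k\,d\lambda\le C$. Therefore $\int u\,d\lambda\le C$.

Now suppose that $\eta\prec B$ and $n+K(n)-K(X\uh n)\ge e$ for all $n\in P_\eta$. For $r=(2^e,\eta)$ this says that $w_r\le f^X$. So $X\in\cU_r$ and $u(X)\ge2^e$. By G\'acs's formula, $e\le^+d^{\emptyset'\oplus B}(X)$. This proves Theorem \ref{thm:rand}.

\section{Conditional complexity along random sets}\label{sec:main}

We turn to Theorem \ref{thm:main}. Replacing $\mu$ by $(\mu+\lambda)/2$ keeps $A$ random, so we may assume that $\mu(\tau):=\mu([\tau])$ is positive for every $\tau$.

A random set need not have positive lower density in a $\Pi^0_1$ class containing it \cite{BHMN}. We need only the following form of the well-known fact that its upper density is large.

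\begin{lem}\label{lem:dens}
Let $A$ be $\mu$-random, let $\cQ$ be a $\Pi^0_1$ class containing $A$, and let $P$ be an infinite computable set. Then $\mu(\cQ\cap[A\uh n])\ge\mu(A\uh n)/2$ for some $n\in P$.
\end{lem}

\begin{proof}
Suppose not, and let $\cQ$ be the class of paths through a computable tree $T$. Let $V_0$ consist of all strings of length $\min P$. For each $\tau$ enumerated into $V_i$, search for an $n\in P$, $n>|\tau|$, such that the extensions of $\tau$ in $T$ of length $n$ have total measure less than $\mu(\tau)/2$. For the first $n$ found, enumerate these extensions into $V_{i+1}$. Then $V_i$ generates an open set of measure at most $2^{-i}$. The search succeeds whenever $\tau\prec A$, so $A$ has a prefix in every $V_i$. This contradicts the randomness of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:easy} bounds both limsups from above. Also, $\limsup_{n\to\infty}$ is at least $\limsup_{n\to\emptyset}$. It therefore suffices to prove
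\begin{equation}\label{eq:goal}
K^{A'\oplus B}(\sigma\mid\rho)\le^+\limsup_{n\to B}K(\sigma\mid\rho,(A\uh n)^*).
\end{equation}

\smallskip
\emph{Construction.} A request is a tuple $r=(\sigma,\rho,k,\eta)$ with $k\in\omega$. For $X\in2^\omega$ put
\begin{align*}
f_r^X(n)&=\frac1{\mu(X\uh n)}\sum_{p\,:\,U(p)=X\uh n}2^{-|p|-K(\sigma\mid\rho,p)},\\
w_r^X(n)&=2^{-k}\,\frac{m(X\uh n)}{\mu(X\uh n)}\quad\text{for }n\in P_\eta,
\end{align*}
and $w_r^X(n)=0$ for $n\notin P_\eta$. Note that $f_r^X$ does not depend on $k$ or $\eta$. Let $f_{r,t}^X$ and $w_{r,s}^X$ be the stage approximations, set to zero for $n\ge t$ and $n\ge s$ respectively. Lemma \ref{lem:top}, with oracle $X$ and tolerance $\epsilon_r$, gives functions $\widehat w_r^X$. Define
\[
H^X(n)=\sup_\rho\sum_\sigma\sup_{k,\eta}\widehat w^X_{(\sigma,\rho,k,\eta)}(n),
\qquad
b(\tau)=\int_{[\tau]}H^X(|\tau|)\,d\mu(X).
\]

Next consider the uniformly $\Pi^0_1$ classes
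\[
\cQ_{r,t}=\{X:\forall s\ \|(w_{r,s}^X-f_{r,t}^X)_+\|\le\epsilon_r/2\}.
\]
For $X\in\cQ_{r,t}$ we have $\widehat w_r^X=w_r^X$. Say that $A$ \emph{accepts} $r$ if $A\in\cQ_{r,t}$ for some $t$. The set of accepted requests is c.e.\ in $A'$, uniformly in $A$. Hence
\[
a(\sigma,\rho)=\sup\{2^{-k}:A\text{ accepts }(\sigma,\rho,k,\eta)\text{ for some }\eta\prec B\}
\]
is lsc relative to $A'\oplus B$, by an algorithm that does not depend on $A$ or $B$.

\smallskip
\emph{Verification.}

\begin{claim}\label{cl:b}
There is a $C$, depending only on $\mu$, such that $b(\tau)\le C\,m(\tau)$ for all $\tau$.
\end{claim}

\begin{proof}
The function $H^X(n)$ is lsc in $(X,n)$, so $b$ is lsc. Let $\pi(\tau)=\sum_{U(p)=\tau}2^{-|p|}$. For each $\rho$ and $p$ we have $\sum_\sigma2^{-K(\sigma\mid\rho,p)}\le1$. So for fixed $\rho$, the sum over $\sigma$ of the values $f_r^X(n)$ is at most $\pi(X\uh n)/\mu(X\uh n)$. It follows that
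\[
H^X(n)\le\frac{\pi(X\uh n)}{\mu(X\uh n)}+\sum_r\bigl(\widehat w_r^X(n)-f_r^X(n)\bigr)_+.
\]
Summing over $n$ and integrating gives
\[
\sum_\tau b(\tau)\le\sum_\tau\pi(\tau)+\sum_r\epsilon_r\le2.
\]
Now apply the Coding Theorem.
\end{proof}

\begin{claim}\label{cl:sum}
For every $\rho$, $\sum_\sigma a(\sigma,\rho)\le2C$.
\end{claim}

\begin{proof}
Take finitely many accepted requests $r_i=(\sigma_i,\rho,k_i,\eta_i)$, with distinct $\sigma_i$ and with $\eta_i\prec B$. It suffices to show that $\sum_i2^{-k_i}\le2C$.

Choose $t_i$ with $A\in\cQ_{r_i,t_i}$. Let $\cQ=\bigcap_i\cQ_{r_i,t_i}$, and let $\eta$ be the longest $\eta_i$. By Lemma \ref{lem:dens} there is an $n\in P_\eta$ such that $\tau=A\uh n$ satisfies $\mu(\cQ\cap[\tau])\ge\mu(\tau)/2$. This $n$ lies in every $P_{\eta_i}$. So for $X\in\cQ\cap[\tau]$,
\[
H^X(n)\ge\sum_iw_{r_i}^X(n)=\frac{m(\tau)}{\mu(\tau)}\sum_i2^{-k_i}.
\]
Integrating, we get $b(\tau)\ge\frac12m(\tau)\sum_i2^{-k_i}$. Now apply Claim \ref{cl:b}.
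\end{proof}

\begin{claim}\label{cl:acc}
If $K(\sigma\mid\rho,(A\uh n)^*)\le k$ for all $n\in P_\eta$, then $A$ accepts $r=(\sigma,\rho,k,\eta)$.
\end{claim}

\begin{proof}
The term $p=(A\uh n)^*$ in $f_r^A(n)$ shows that $w_r^A\le f_r^A$. The function $X\mapsto\sum_nm(X\uh n)/\mu(X\uh n)$ is lsc and has $\mu$-integral at most $1$, so it is finite at $A$. (This is the Ample Excess Lemma of \cite{Gacs,MY}.) Thus $\|w_r^A\|<\infty$. By dominated convergence, $\|(w_r^A-f_{r,t}^A)_+\|\to0$ as $t\to\infty$. So $A\in\cQ_{r,t}$ for large $t$.
\end{proof}

By Claim \ref{cl:sum} and the Coding Theorem, $K^{A'\oplus B}(\sigma\mid\rho)\le^+-\log a(\sigma,\rho)$, with a constant depending only on $\mu$. By Claim \ref{cl:acc}, $-\log a(\sigma,\rho)$ is at most the right side of \eqref{eq:goal}. This proves the theorem.
\end{proof}

\section{Conditional complexity along other sets}\label{sec:other}

The upper bound in \eqref{eq:bounds} is Lemma \ref{lem:easy}. For the lower bound, recall that every degree above $\mathbf 0'$ contains a 1-random set \cite{Kuc}. Take a 1-random $R\equiv_TA\oplus\emptyset'$. Lemma \ref{lem:mono} and Theorem \ref{thm:main} give $L_A\ge^+L_R=^+K^{R'}$.

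Both remaining proofs rest on one observation. Suppose that an lsc function $b$ with finite sum satisfies $b(\nu)\ge2^em_s(\nu)$. If $e$ exceeds a constant depending only on $b$, then $m(\nu)>m_s(\nu)$ by the Coding Theorem. So $U(\nu^*)$ halts after stage $s$. In this way we can force a minimal description to reveal a late stage.

\subsection{C.e.\ sets}

\begin{proof}[Proof of Theorem \ref{thm:ce}]
Let $(A_s)$ be an enumeration of $A$. Let $V_e$ be the computable antichain of minimal strings $\tau$ such that $\Phi_e^\tau(e)$ halts within $|\tau|$ steps. Call $\tau\in V_e$ \emph{light at stage $s$} if $\sum_{\nu\succeq\tau}m_s(\nu)\le4^{-e}$, and \emph{light} if this holds for all $s$. At most $4^e$ members of $V_e$ are not light.

\begin{claim}
For infinitely many $e$, some light member of $V_e$ is a prefix of $A$.
\end{claim}

\begin{proof}
Suppose not. At stage $s$, guess that $e\in A'$ iff $A_s$ extends a member of $V_e$ that is not light at stage $s$. For almost all $e$ the guesses converge to $A'(e)$. Since $A$ is c.e., each $\tau$ supports the guess during an interval of stages, so the guess changes at most $2\cdot4^e$ times. Thus $A'\le_{tt}\emptyset'$, and $A$ is superlow.
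\end{proof}

We enumerate weights as follows. Suppose that $i$ enters $\emptyset'$ at stage $s$. For each $e>i$, search for a prefix $\tau\in V_e$ of $A_s$. If there is one, let $u\le s$ be the last stage at which $\tau$ was light, and add $2^em_u(\nu)$ to the weight of every $\nu\succeq\tau$. The total weight is at most $\sum_ee2^{-e}<\infty$.

Given $(A\uh n)^*$, compute a stage $t$ by which this description has halted and at which $A\uh n\prec A_t$. Let $h(n)$ be the largest $e\le n$ such that $A\uh n$ has a prefix in $V_e$ that is light at stage $t$, or $0$ if there is none. By the claim, $h(n)\to\infty$.

Suppose that some $i<h(n)$ enters $\emptyset'$ at a stage $s>t$. Then $A\uh n\prec A_s$, and for $e=h(n)$ the stage $u$ above is at least $t$. So $A\uh n$ receives weight at least $2^{h(n)}m_t(A\uh n)$. By the observation, this is impossible for large $n$.

Thus $(A\uh n)^*$ uniformly computes $\emptyset'\uh h(n)$ for large $n$. Lemma \ref{lem:mono} gives $L_A\le^+L_{\emptyset'}\le^+K^{\emptyset''}$, and \eqref{eq:bounds} gives the reverse inequality.
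\end{proof}

\subsection{Generic sets}
For Theorem \ref{thm:range} we hide a random set $R$ inside a 1-generic $A\le_TR$, in such a way that $(A\uh n)^*$ can recover it. We need $R$ to compute a function that is infinitely often large. The next lemma combines the Low Basis construction with Ku\v cera's coding \cite{Kuc}. Coding large numbers into random sets is also used by Barmpalias, Downey and Ng \cite{BDN}.

\begin{lem}\label{lem:escape}
Let $F\le_T\emptyset'$ be a function and let $Z\ge_T\emptyset'$. There are a 1-random $R_0$ with $R_0'\equiv_TR_0\oplus\emptyset'\equiv_TZ$ and a function $g\le_TR_0$ with $g(t)\ge F(t)$ for infinitely many $t$.
\end{lem}

\begin{proof}
By \cite{Kuc}, there are a nonempty $\Pi^0_1$ class $\cP$ of 1-random sets and a computable $\gamma$ such that every nonempty $\Pi^0_1$ class $\cQ\subseteq\cP$ with index $i$ has measure greater than $2^{-\gamma(i)}$. So at least two strings of length $\gamma(i)$ extend to members of $\cQ$. We \emph{code} the bit $0$ or $1$ by restricting $\cQ$ to the leftmost or the rightmost such string, respectively.

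From $i$ and a member $X$ of the restricted class we can compute an index for that class. We can also compute the bit: wait until all strings of length $\gamma(i)$ on one side of $X\uh\gamma(i)$ are seen to have no extension in $\cQ$. We code a number $N$ by coding the bits of $1^N0$ in turn.

Let $\cQ_0=\cP$. In round $j$, ask whether $\cQ_j\cap\{X:j\notin X'\}$ is empty. If it is not, pass to this subclass, and otherwise keep $\cQ_j$. Find a stage $t_j>j$ by which all the empty classes asked about so far are seen to be empty. Then code $N_j=2F(t_j)+Z(j)$, obtaining $\cQ_{j+1}$. Let $R_0\in\bigcap_j\cQ_j$.

The construction is computable in $Z$ and decides $R_0'$. Also $R_0\oplus\emptyset'$ can retrace it and read off $Z$. This gives the equivalences.

To compute $g(t)$ from $R_0$, make an attempt for each $s=t,t+1,\dots$ to retrace the first $t$ rounds. Attempt $s$ treats a class as empty iff it is seen to be empty by stage $s$, and allows $s$ steps for reading each number. Output the largest number read in the first attempt that finishes. For large $s$ all the answers are right and the attempt finishes, so $g$ is total. If $t=t_j$, every attempt that finishes has retraced rounds $0,\dots,j$ correctly. So $g(t_j)\ge N_j\ge F(t_j)$.
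\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $(W_e)$ list the c.e.\ sets of strings. Fix a computable injection $(\alpha,e)\mapsto d=d(\alpha,e)$ into the positive integers.

\smallskip
\emph{Searches.} The \emph{search} $(\alpha,e)$ lists, one at a time, the strings $z$ of length $3d$ such that $\alpha z$ has an extension in $W_e$. It \emph{ends} if it has listed $2^{2d}$ of them. Let $D(\alpha,e)$ be the set of strings listed.

If the search ends at stage $s$, then some $z\in D(\alpha,e)$ satisfies $\sum_{\nu\succeq\alpha z}m_s(\nu)\le2^{-2d}$. Call the first one $z(\alpha,e)$, and let $\tau(\alpha,e)\in W_e$ be the extension of $\alpha z(\alpha,e)$ that was found. Add the weight $2^dm_s(\nu)$ to each $\nu\succeq\alpha z(\alpha,e)$. The total weight over all searches is at most $\sum_d2^{-d}$. Hence, for all but finitely many pairs $(\alpha,e)$:
\begin{enumerate}
\item[(a)] if the search ends and $\nu\succeq\alpha z(\alpha,e)$, then the search ends before $U(\nu^*)$ halts.
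\end{enumerate}
The sets $D(\alpha,e)$ generate open sets of measure at most $2^{-d}$, and so form a Solovay test. Hence, for any 1-random $R$ and all but finitely many pairs:
\begin{enumerate}
\item[(b)] $R\uh3d\notin D(\alpha,e)$.
\end{enumerate}

\smallskip
\emph{Choice of $R$.} Let $T_0$ contain just the empty string. For $i=\langle e,j\rangle$, let $T_{i+1}$ consist of the following strings, for $\alpha\in T_i$ and $x\in\{0,1\}$: all $\alpha zx$ with $|z|=3d(\alpha,e)$, and $\tau(\alpha,e)x$ if the search $(\alpha,e)$ ends. These finite sets are uniformly computable in $\emptyset'$. So there is an $F\le_T\emptyset'$ such that every search $(\alpha,e)$ with $e\le j$ and $\alpha\in T_{\langle e,j\rangle}$ either ends by stage $F(j)$ or never ends.

Take $R_0$ and $g$ from Lemma \ref{lem:escape}. Downey and Miller \cite{DM} proved that for every $\Sigma^0_2$ set $S_0\ge_T\emptyset'$, every $\Pi^0_1$ class of positive measure has a $\Delta^0_2$ member whose jump has the degree of $S_0$. Relativized to $R_0$, this gives an $R_0$-random $R_1\le_TZ$ with $(R_0\oplus R_1)'\equiv_TS$. Let $R=R_0\oplus R_1$. Then $R$ is 1-random by van Lambalgen's theorem, $R\oplus\emptyset'\equiv_TZ$, and $R'\equiv_TS$.

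\smallskip
\emph{Construction of $A$.} Let $\alpha_0$ be empty. At step $i=\langle e,j\rangle$, with $d=d(\alpha_i,e)$, put
\[
\alpha_{i+1}=
\begin{cases}
\tau(\alpha_i,e)\,R(i)&\text{if the search $(\alpha_i,e)$ ends by stage $g(j)$,}\\
\alpha_i\,(R\uh3d)\,R(i)&\text{otherwise.}
\end{cases}
\]
Then $\alpha_i\in T_i$, and $A=\bigcup_i\alpha_i$ is computable in $R$. Fix $i_0$ such that (a) and (b) hold for the pairs used at all steps $i\ge i_0$.

\begin{claim}
$A$ is 1-generic.
\end{claim}

\begin{proof}
Given $e$, choose $j\ge e$ with $g(j)\ge F(j)$ and $i=\langle e,j\rangle\ge i_0$. If the search $(\alpha_i,e)$ ends, then $A$ extends $\tau(\alpha_i,e)\in W_e$. If not, then $D(\alpha_i,e)$ contains every $z$ of length $3d$ for which $\alpha_iz$ has an extension in $W_e$. By (b), $\alpha_{i+1}$ then has no extension in $W_e$.
\end{proof}

\begin{claim}
There is an $h(n)\to\infty$ such that $(A\uh n)^*$ uniformly computes $R\uh h(n)$.
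\end{claim}

\begin{proof}
Build $\alpha_{i_0}$ and $R\uh i_0$ into the algorithm. Given $(A\uh n)^*$, find $A\uh n$ and the halting stage $t$. Suppose that we know $\alpha_i$, where $i=\langle e,j\rangle\ge i_0$. Read the next $3d$ bits $z$ of $A\uh n$.

If step $i$ used the first case, then $z=z(\alpha_i,e)$, and by (a) the search has ended by stage $t$. If it used the second case, then $z\notin D(\alpha_i,e)$ by (b). So running the search to stage $t$ tells us which case was used, and hence the length of $\alpha_{i+1}$. The last bit of $\alpha_{i+1}$ is $R(i)$. We continue until $A\uh n$ is exhausted.
\end{proof}

By this claim and $A\le_TR$, Lemma \ref{lem:mono} applies in both directions. With Theorem \ref{thm:main} we get $L_A=^+L_R=^+K^{R'}=^+K^S$. The claim also gives $R\le_TA\oplus\emptyset'$. Since $A$ is 1-generic, $A'\equiv_TA\oplus\emptyset'\equiv_TR\oplus\emptyset'\equiv_TZ$.
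\end{proof}

\section{Finite strings as oracles, and the deficiency of $\Omega$}\label{sec:omega}

List the domain of $U$ effectively, without repetition, as $p_0,p_1,\dots$. Put $\Omega_s=\sum_{i<s}2^{-|p_i|}$ and $I_s=[\Omega_s,\Omega_{s+1})$. We regard intervals with dyadic endpoints as clopen subsets of $2^\omega$. Comparing $K$ with the increments of $\Omega$ is familiar from the study of Solovay functions; see \cite{BDMN}.

\begin{proof}[Proof of Theorem \ref{thm:omega}]
Let $J_n=\bigcup\{I_s:U(p_s)=n\}$. These sets are disjoint, and $\lambda(J_n)\ge m(n)$. The function $v(X)=\sum_j2^{j-K^Y(X\uh j)}$ is lsc relative to $Y$ and has integral at most $1$. By the Coding Theorem,
\[
K^Y(n)\le^+-\log\int_{J_n}v\,d\lambda.
\]
Fix $j$. Since $\Omega$ is irrational, $I_s\subseteq[\Omega\uh j]$ for almost all $s$, and so $J_n\subseteq[\Omega\uh j]$ for almost all $n$. For such $n$ the integral is at least $2^{j-K^Y(\Omega\uh j)}m(n)$. As $j$ is arbitrary, the liminf is $\ge^+d^Y(\Omega)$.

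For the converse, let $f$ equal $2^{|p_s|-K^Y(s)}$ on $I_s$, and $0$ outside $\bigcup_sI_s$. Then $f$ is lsc relative to $Y$ and $\int f\,d\lambda\le1$. We use a continuous form of Lemma \ref{lem:top}. A request is a pair $r=(q,N)$ with $q$ a positive rational. Let $G_r$ be the union of the intervals $[\Omega_N,x)$, for dyadic $x\le1$, such that
\[
\int_{[\Omega_N,x)}(q-f)_+\,d\lambda<\epsilon_r.
\]
The set $G_r$ is uniformly $\Sigma^0_1(Y)$. The intervals are nested, so $\int_{G_r}(q-f)_+\,d\lambda\le\epsilon_r$. Define $u(X)=\sup\{q:X\in G_{(q,N)}\text{ for some }N\}$. Then $u$ is lsc relative to $Y$, and
\[
\int u\,d\lambda\le\int f\,d\lambda+\sum_r\epsilon_r\le2.
\]

Since $s$ can be computed from $p_s$, there is a $c$ with $K(s)\le|p_s|+c$ for all $s$. Suppose that $K(s)-K^Y(s)\ge e$ for all $s\ge N$, and let $q=2^{e-c}$ and $r=(q,N)$. Then $f\ge q$ on $[\Omega_N,\Omega)$. So every dyadic $x\in(\Omega,1]$ with $q(x-\Omega)<\epsilon_r$ is admitted, and $\Omega\in G_r$. Thus $u(\Omega)\ge q$, and G\'acs's formula gives $e\le^+d^Y(\Omega)$.
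\end{proof}

Taking $Y$ finite, we find that a string compresses almost everything by $e$ bits just when it compresses a single initial segment of $\Omega$ by about $e$ bits.

\begin{cor}
There is a $c$ such that for all $e$ and $\rho$:
\begin{itemize}
\item if $K(\Omega\uh j\mid\rho)\le j-e-c$ for some $j$, then $\rho$ is $e$-compressing;
\item if $\rho$ is $e$-compressing, then $K(\Omega\uh j\mid\rho)\le j-e+c$ for some $j$.
\end{itemize}
In particular, for each $e$, all but finitely many strings are $e$-compressing.
\end{cor}

\begin{proof}
The two implications restate Theorem \ref{thm:omega}. For fixed $j\ge1$ and all long enough $\rho$, the first $j$ bits of $\Omega_{|\rho|}$ are those of $\Omega$, and so $K(\Omega\uh j\mid\rho)\le^+2\log j$.
\end{proof}

We have evaluated $L_A$ for random sets and for c.e.\ sets that are not superlow. Theorem \ref{thm:range} shows that the degrees of $A'$ and $A\oplus\emptyset'$ do not determine it in general. We have not evaluated it for every $A$, and we leave the following open.

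\begin{qstn}
Is there, for every $A$, a set $S$ with $L_A=^+K^S$?
\end{qstn}

\end{document}
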